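\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{propo}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[Scott's formula and dense solutions]{Scott's formula and Zariski-dense solutions of the Deligne--Simpson problem}
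\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the group generated by a very general irreducible tuple of complex matrices with product $1$ and prescribed, arbitrary, Jordan forms. If such tuples depend on more than two parameters, then the semisimple part of its Zariski closure is $\SL_n$, $\Sp_n$ or $\SO_n$, and Scott's formula on the exterior and symmetric squares decides which. This solves the Zariski-dense form of the Deligne--Simpson problem for negative index of rigidity. We also treat indivisible data of index zero, and give the complete answer for unipotent classes.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi=\langle\gamma_1,\dots,\gamma_k\mid\gamma_1\cdots\gamma_k=1\rangle$ and let $M$ be a finite-dimensional complex $\pi$-module. Write $d_M^i$ for the dimension of the fixed space of $\gamma_i$. Write $d_M^\pi$ and $\hat d_M^\pi$ for the dimensions of the fixed spaces of $\pi$ in $M$ and in its dual. Scott's formula \cite{Sc} states that
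\begin{equation}\label{scott}
h(M):=(k-2)\dim M+d_M^\pi+\hat d_M^\pi-\sum_{i=1}^k d_M^i\ \ge\ 0.
\end{equation}
When $M$ is a space of tensors, this can force a linear group to fix a tensor merely because of the Jordan forms of its generators. Pellegrini and Tamburini Bellani \cite{PT} used this idea to confine the irreducible non-rigid $(2,3,7)$-triples of degrees $6$ and $7$ to $\Sp_6$ and $G_2$. Our purpose is to find out when Jordan forms can confine a non-rigid tuple to a proper subgroup, in any degree and for any number of generators.

We need some terminology. Let $V=\C^n$, $n\ge2$, and let $C=(C_1,\dots,C_k)$ be a tuple of conjugacy classes of $\GL_n=\GL_n(\C)$. A \emph{solution} is a tuple $x=(x_1,\dots,x_k)$ with $x_i\in C_i$ and $x_1\cdots x_k=1$. We denote by $G_x$ the Zariski closure of $\langle x_1,\dots,x_k\rangle$, and by $S_x$ the derived group of $G_x^\circ$. Thus $G_x$ is the differential Galois group of a regular singular system with monodromy $x$. The solution is \emph{irreducible} if $G_x$ is irreducible on $V$, and \emph{dense} if $G_x\ge\SL_n$. Up to conjugacy, the irreducible solutions, if any, depend on
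$$\delta=h(\End V)=\sum_i\dim C_i-2n^2+2$$
parameters. This number is even, and $2-\delta$ is the index of rigidity. A property holds for a \emph{very general} irreducible solution if it holds outside a countable union of nowhere dense closed subvarieties.

The Deligne--Simpson problem asks when an irreducible solution exists. After work of Simpson \cite{Si}, Katz \cite{K2} and Kostov \cite{Ko}, it was solved by Crawley-Boevey, Shaw and Hubery \cite{CBS,CBH}; other proofs of necessity are due to Shu \cite{Sh} and Hennecart \cite{He}. These results do not determine $G_x$, and in particular do not say when a dense solution exists.

As far as we know, that question had been answered only for special classes. In the rigid case $\delta=0$, Beukers and Heckman \cite{BH} found $G_x$ for hypergeometric tuples, and Dettweiler and Reiter \cite{DR2} classified the tuples of degree $7$ with group $G_2$. Larsen, Lubotzky and Marion asked, for triangle groups, whether a positive number of parameters always leads to dense representations \cite[Section 3]{LLM1}. They constructed many by deforming particular ones, mostly those coming from a principal $\PGL_2$ \cite{LLM1,LLM2}; see also \cite{ALS}. The problem without the relation $x_1\cdots x_k=1$ is studied in \cite{Ge,BGG}.

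Say that $C$ is of \emph{symplectic type} if there are $\nu_i\in\C^*$ with $\nu_1\cdots\nu_k=1$ and
\begin{equation}\label{symp}
\sum_i\dim\ker(\Lambda^2x_i-\nu_i)>(k-2)\frac{n(n-1)}2\qquad(x_i\in C_i).
\end{equation}
Say that it is of \emph{orthogonal type} if there are such $\nu_i$ with
\begin{equation}\label{orth}
\sum_i\dim\ker(S^2x_i-\nu_i)>(k-2)\frac{n(n+1)}2\qquad(x_i\in C_i).
\end{equation}
At most one of the kernels can vanish, so only finitely many $(\nu_i)$ have to be tested. Our main result is the following.

\begin{theorem}\label{main}
Suppose that $\delta\ge4$, and let $x$ be a very general irreducible solution. Then, up to conjugacy, $S_x=\Sp_n$ if $C$ is of symplectic type, $S_x=\SO_n$ if $C$ is of orthogonal type, and $S_x=\SL_n$ otherwise.
\end{theorem}

No assumption is made on the eigenvalues or on the Jordan blocks. The triples of \cite{PT} have $\delta=2$, so the bound on $\delta$ is sharp.

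For $\delta=2$ we need two more definitions. A class is \emph{divisible by $q$} if each of its Jordan blocks occurs with multiplicity divisible by $q$. We call $C$ \emph{indivisible} if no $q>1$ divides all the $C_i$. When $\delta=2$, we say that $C$ is of \emph{induced type} if one of the following holds for some $q\in\{2,3\}$ and a primitive $q$-th root of unity $\zeta$:
\begin{itemize}
\item[(a)] $n=q$, and $\zeta C_i=C_i$ for every non-scalar class $C_i$;
\item[(b)] $\zeta C_i=C_i$ for two indices $i$, and the other classes are divisible by $q$.
\end{itemize}

\begin{theorem}\label{two}
Suppose that $\delta=2$ and that $C$ is indivisible, and let $x$ be a very general irreducible solution. Then $G_x^\circ$ is reducible if, and only if, $C$ is of induced type. If $C$ is not of induced type, then either the conclusion of Theorem \ref{main} holds, or $S_x$ is one of
\begin{equation}\label{list}
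\begin{array}{ll}
n=7: & G_2;\\
n=8: & \Spin_7,\ \PGL_3,\ \SL_2\otimes\SL_2\otimes\SL_2,\ \SL_2\otimes\Sp_4,\ \SL_2\otimes\SL_4;\\
n=9: & \SL_3\otimes\SL_3.
\end{array}
\end{equation}
\end{theorem}

The two theorems give an effective criterion for density.

\begin{theorem}\label{dense}
Suppose that $\delta>0$. If $\delta=2$, suppose also that $C$ is indivisible and $n\ne7,8,9$. Then a dense solution exists if, and only if, all of the following hold:
\begin{itemize}
\item[{\rm(i)}] an irreducible solution exists, that is, $C$ satisfies the root criterion of \cite{CBH};
\item[{\rm(ii)}] $C$ is not of orthogonal type;
\item[{\rm(iii)}] $C$ is not of symplectic type, or $n=2$;
\item[{\rm(iv)}] $\delta\ge4$, or $C$ is not of induced type.
\end{itemize}
\end{theorem}

We do not treat rigid tuples, nor divisible tuples with $\delta=2$, and we do not determine which classes give the groups in \eqref{list}.

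Scott's formula is used to detect the invariant forms and to exclude imprimitive groups. To exclude the remaining subgroups we find a torus in $G_x$ with very few non-zero weights. Katz \cite{K1} computed Galois groups of irregular equations from such tori. Our equations have only regular singularities, and we obtain the torus by letting an accessory parameter tend to infinity.

In the last Section we solve the problem for unipotent classes with no restriction on $\delta$, and we show that symplectic and orthogonal types occur with $\delta$ arbitrarily large.

\section{Preliminary results}

Fix distinct points $z_1,\dots,z_k\in\C$ and identify $\pi$-modules with local systems on $\PP^1\setminus\{z_1,\dots,z_k\}$. The number $h(M)$ is the dimension of the parabolic cohomology, which consists of the classes in $H^1(\pi,M)$ vanishing on each $\langle\gamma_i\rangle$.

More generally, let $\pi'\le\pi$ have finite index, and let $Y\to\PP^1$ be the corresponding branched cover, of genus $g$. The parabolic cohomology of a semisimple $\pi'$-module $M$ has dimension
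\begin{equation}\label{cover}
h_Y(M)=(2g-2)\dim M+\sum_y\codim M^{\gamma_y}+2\dim M^{\pi'},
\end{equation}
where $y$ runs over the points above the $z_i$ and $\gamma_y$ is a loop around $y$ (see \cite{We}). By Shapiro's lemma, $h_Y(M)=h(\mathrm{Ind}_{\pi'}^{\pi}M)$. Passing to a further cover cannot decrease $h_Y(M)$.

For a matrix $a$, let $m_{\xi,l}(a)$ be the number of its Jordan blocks with eigenvalue $\xi$ and size at least $l$. Then
\begin{equation}\label{hom}
\dim\{u\mid ua=a'u\}=\sum_{\xi,l}m_{\xi,l}(a)\,m_{\xi,l}(a').
\end{equation}

Let $R$ be the variety of irreducible solutions. It is smooth, and its tangent space at $x$ is the space of parabolic cocycles with values in $\End V$. The quotient $\cM=R/\PGL_n$ is smooth of dimension $\delta$. For $x\in R$ the group $G_x$ is reductive, so all tensor modules are semisimple.

\begin{lemma}\label{generic}
There is a conjugation-invariant countable union of nowhere dense closed subvarieties of $R$ such that the solutions outside it, which we call \emph{generic}, have the following properties.
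\begin{itemize}
\item[{\rm(i)}] Generic solutions in the same component of $R$ have conjugate groups $G_x$.
\item[{\rm(ii)}] If $x$ is generic and $M\le\End V$ is a submodule with $M\cap\Lie G_x=0$, then $h(M)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The reductive subgroups of $\GL_n$ form countably many conjugacy classes. For a representative $H$, partition $R\cap H^k$ into finitely many smooth varieties $Z$, and consider the conjugation maps $\GL_n\times Z\to R$. Remove from $R$ the Zariski boundary of each image, and the closure of each set of critical values. These sets are nowhere dense, by constructibility and generic smoothness.

If $x,x'$ remain and lie in the same component, then they lie in the same images. So each of $G_x,G_{x'}$ is conjugate to a subgroup of the other, which gives (i).

Now take $H$ conjugate to $G_x$. As $x$ is a regular value, every parabolic cocycle is cohomologous to one with values in $\Lie G_x$. There is a $\pi$-equivariant projection $\End V\to M$ which kills $\Lie G_x$. Applying it, we see that every parabolic cocycle with values in $M$ is a coboundary.
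\end{proof}

Thus equality holds in Scott's formula for every module as in (ii). We draw two consequences. The first half of the next lemma is the argument of \cite[Lemma 2.1]{PT}.

\begin{lemma}\label{forms}
If $C$ is of symplectic (respectively orthogonal) type, then every irreducible solution preserves up to scalars a non-degenerate alternating (respectively symmetric) form. If $x$ is generic and $S_x$ is irreducible and conjugate to $\SL_n$, $\Sp_n$ or $\SO_n$, then the conclusion of Theorem \ref{main} holds for $x$.
\end{lemma}

\begin{proof}
Regard $\nu=(\nu_i)$ as a character of $\pi$. By \eqref{scott} and \eqref{symp}, the semisimple module $\Lambda^2V\otimes\nu^{-1}$ has a non-zero fixed vector. This tensor is non-degenerate by irreducibility. The same applies to \eqref{orth} and $S^2V$. This proves the first claim, and also the second when $C$ is of one of the two types.

It remains to see that $S_x=\Sp_n$ or $\SO_n$ implies the corresponding type. If $S_x=\Sp_n$, then $G_x$ preserves the form up to a character $\nu$. Inside $\End V$ we have $\Lambda^2V\otimes\nu^{-1}=\C\oplus M$, with $M\cap\Lie G_x=0$. Hence $h(\Lambda^2V\otimes\nu^{-1})=0$ by Lemma \ref{generic}. This module has a fixed vector, so \eqref{scott} gives \eqref{symp}. For $\SO_n$ use $S^2V$ in the same way.
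\end{proof}

\begin{lemma}\label{imprim}
Let $x$ be generic, and suppose that $\pi$ permutes transitively the summands of $V=W_1\oplus\dots\oplus W_b$, where $b\ge2$. Let $\pi'$ be the stabilizer of both $W_1$ and $W_2$, with corresponding cover $Y$. Assume that $W_1$ and $W_2$ are irreducible, non-isomorphic $\pi'$-modules. Then $\delta\le2$. If $\delta=2$, then $h_Y(\End W_1)=2$ and each $\gamma_y$ has the same Jordan form on $W_1$ and $W_2$.
\end{lemma}

\begin{proof}
We have $\Lie G_x\le\bigoplus_a\End W_a$. So Lemma \ref{generic} applies to the module $\bigoplus_{a\ne a'}\Hom(W_a,W_{a'})$, which has a summand induced from the $\pi'$-module $\Hom(W_1,W_2)$. It follows that $h_Y(\Hom(W_1,W_2))=0$ and that $\delta=h(\bigoplus_a\End W_a)$. The last module is induced from each $\End W_a$, whence $h_Y(\End W_a)\ge\delta$ for $a=1,2$. By \eqref{cover} and \eqref{hom},
\begin{align*}
2\delta&\le h_Y(\End W_1)+h_Y(\End W_2)-2h_Y(\Hom(W_1,W_2))\\
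&=4-\sum_y\sum_{\xi,l}\bigl(m_{\xi,l}(\gamma_y|W_1)-m_{\xi,l}(\gamma_y|W_2)\bigr)^2 .
\end{align*}
All the claims follow.
\end{proof}

We shall use three results from the literature. The first is due to Kostant and Gabber; see \cite[Theorems 1.2 and 1.3]{K1}.

\begin{theorem}\label{KG}
Let $S\le\SL_n$ be connected, semisimple and irreducible.
\begin{itemize}
\item[{\rm(i)}] If $\Lie S$ contains $\mathfrak t_1=\{\diag(a,-a,0,\dots,0)\}$, then $S$ is conjugate to $\SL_n$, $\Sp_n$ or $\SO_n$.
\item[{\rm(ii)}] If $\Lie S$ contains $\mathfrak t_2=\{\diag(a,a+b,b,-a,-a-b,-b,0,\dots,0)\}$, then $S$ is conjugate to one of these groups or to a group in \eqref{list}.
\end{itemize}
\end{theorem}

The second is Katz's reduction \cite[Chapter 6]{K2}; see also \cite{DR1,CBS}. Put $r_i=\min_\xi\rank(x_i-\xi)$, and call $C$ \emph{reduced} if $\sum r_i\ge2n$. Suppose that $R\ne\emptyset$, $\delta>0$ and $C$ is not reduced. Choose $\xi_i$ attaining the minima. Then $\prod\xi_i\ne1$ by \eqref{scott}.

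Twist $x$ by a rank one local system on $\C\setminus\{z_1,\dots,z_k\}$, so that its local monodromies become $\xi_i^{-1}x_i$. Choose $\mu\in\C\setminus\Z$ such that the further twist by $(z-w)^\mu$, as a local system in $w$, is unramified at $w=\infty$. Its parabolic cohomology is a local system in $z$, called the \emph{middle convolution}. This has scalar monodromy at infinity, which a last twist removes.

These operations give an isomorphism of $\cM$ with the corresponding variety for new classes, of degree $n'=\sum r_i-n<n$. The inverse is again composed of twists and a middle convolution, and all the exponents involved depend only on $C$. For each $i$, the list of non-zero numbers $m_{\xi,l}(x_i)$ changes only in that one entry drops by $n-n'$. In particular $\delta$ and indivisibility are preserved, and $n'\ge2$. After finitely many steps we reach a reduced tuple.

The third result is the root criterion \cite[Theorem 1.1]{CBH}. The numbers $m_{\xi,l}(x_i)$ define, linearly, a vector $\alpha$ in the root lattice of a star-shaped graph. The eigenvalues define a character $\chi$ of this lattice with $\chi(\alpha)=\prod\det x_i$. Put $p(\beta)=1-(\beta,\beta)/2$, so that $\delta=2p(\alpha)$. Then $R\neq\emptyset$ if, and only if, $\alpha$ is a positive root in $\ker\chi$ and $p(\alpha)>\sum p(\beta_j)$ for every decomposition of $\alpha$ into two or more positive roots $\beta_j\in\ker\chi$.

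\begin{rem}\label{kostov}
Suppose that $\delta=2$ and that each $C_i$ contains a direct sum of $q>1$ copies of a matrix $y_i$, with $\prod\det y_i=1$. Then $R=\emptyset$. Indeed, if $\alpha$ is a root then it is imaginary. So $\alpha/q$ is a root in $\ker\chi$ with $p(\alpha/q)=p(\alpha)=1$, and the criterion fails.
\end{rem}

\section{Proofs of Theorems \ref{main} and \ref{two}}

Throughout this Section we assume that $R\ne\emptyset$ and that
\begin{equation}\label{hyp}
\delta\ge4,\qquad\text{or}\qquad\delta=2\text{ and }C\text{ is indivisible}.
\end{equation}
The main step is Proposition \ref{torus}, which puts a conjugate of $\mathfrak t_1$ or $\mathfrak t_2$ inside $\Lie G_x$. We first study reduced tuples, in Lemma \ref{degrees} and Proposition \ref{hitchin}. Lemmas \ref{symbol} and \ref{exp} then carry the information through Katz's reduction.

Let $C$ be reduced. Let $\lambda^i$ be the partition of $n$ whose conjugate consists of the non-zero numbers $m_{\xi,l}(x_i)$. It has $n-r_i$ parts. For $1\le j\le n$, let $c_i(j)$ be the least $c$ with $\lambda^i_1+\dots+\lambda^i_c\ge j$, and set
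$$e_j=(k-2)j-\sum_ic_i(j),\qquad J=\{j\mid e_j\ge0\},\qquad\ell=\gcd J.$$
Note that $e_1=-2$ and $e_n=\sum r_i-2n\ge0$. The $e_j$ are the degrees of the line bundles in the parabolic Hitchin base \cite{BK}. Their relation with the Deligne--Simpson problem is studied in \cite{BDD,LL,Wen}.

\begin{lemma}\label{degrees}
Let $C$ be reduced. Then:
\begin{itemize}
\item[{\rm(i)}] $\sum_{j\in J}(e_j+1)=\delta/2$; in particular $J=\{n\}$ if $\delta=2$;
\item[{\rm(ii)}] $\ell\in\{1,2,3,4,6\}$, and $n\ge12$ if $\ell=6$ and $\delta\ge4$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\sum_jc_i(j)=\sum_aa\lambda^i_a=(n+n^2-\dim C_i)/2$. This gives $\sum_{j=2}^n(e_j+1)=\delta/2$. So it suffices to prove that $e_j\ge-1$ for $j\ge2$.

Let $u_i$ be the piecewise linear function on $[0,n]$ interpolating the values $u_i(\lambda_1^i+\dots+\lambda_c^i)=c$, $c\ge0$. It is convex, and $c_i(j)=\lfloor u_i(j-1)\rfloor+1$. The function $\psi(s)=(k-2)s-\sum u_i(s)$ is concave, with $\psi(0)=0$ and $\psi(n)=e_n\ge0$. Therefore
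$$e_j\ge\psi(j-1)-2\ge-2.$$
Suppose that $e_j=-2$ for some $j\ge2$. Then $\psi(j-1)=0$, so $\psi$ vanishes identically and each $u_i$ is linear. Hence $\lambda^i$ has $n/b_i$ parts, all of the same size $b_i$, and $\delta=2+n\psi(n)=2$. Moreover each $u_i(j-1)$ is an integer, so $b_i$ divides $j-1$. The least common multiple $b$ of the $b_i$ is then a proper divisor of $n$. All classes are divisible by $n/b$, contrary to \eqref{hyp}.

(ii) Scalar classes do not affect the $e_j$, so we discard them. Since $r_i<n$, we have $k\ge3$. If $k\ge4$, then $e_2=k-4\ge0$. Let $k=3$, and let $a_1\le a_2\le a_3$ be the largest parts of the three partitions. From $r_i\le n(1-1/a_i)$ we get $\sum1/a_i\le1$.

If $a_1\ge3$, then $e_3=0$. If $a_1=2$ and $a_2\ge4$, then $r_1\ge2n-2(n-1)=2$. So $\lambda^1$ has at least two parts equal to $2$, and $e_4=0$.

The case $a_1=2$, $a_2=3$, $a_3\ge6$ remains. Here $r_3\le n-1$ gives $r_1\ge n/3+1\ge3$ and $r_2\ge n/2+1$. So $\lambda^1$ has at least three parts equal to $2$, and $\lambda^2$ has at least two parts equal to $3$. Thus $e_6=6-3-2-1=0$.

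Hence $J$ meets $\{2,3,4,6\}$, and $\ell=6$ is possible only in the last case. If moreover $n=6$, then $J=\{6\}$ and $\delta=2$ by (i). As $\ell$ divides $n$, the proof is complete.
\end{proof}

Fix one logarithm for each eigenvalue of each $C_i$. A solution $x$ then has a canonical extension to a vector bundle $E$ on $\PP^1$ with a logarithmic connection $\nabla$ \cite{De}. Its residue $\rho_i$ at $z_i$ has the same Jordan structure as $x_i$. No two eigenvalues of $\rho_i$ differ by a non-zero integer. So every logarithmic connection with residues conjugate to the $\rho_i$ has its local monodromies in the $C_i$.

Order the roots $\eta_1,\eta_2,\dots$ of the minimal polynomial of $\rho_i$. The images of the products $(\rho_i-\eta_1)\cdots(\rho_i-\eta_a)$ form a flag $F_i$ in the fibre at $z_i$, whose quotients have dimensions $m_{\xi,l}(x_i)$. Let $\mathfrak n_i$ be the nilradical of its stabilizer. Then $\dim\mathfrak n_i=\frac12\dim C_i$, and the elements of $\mathfrak n_i$ have Jordan type dominated by $\lambda^i$. The elements of $\rho_i+\mathfrak n_i$ near $\rho_i$ are conjugate to $\rho_i$.

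Let $\cP$ be the sheaf of endomorphisms of $E$ preserving the $F_i$. Let $\cN$ be the sheaf of logarithmic $1$-forms with values in $\End E$ and residues in the $\mathfrak n_i$. The trace pairing makes $H^0(\cN)$ dual to $H^1(\cP)$. Finally, let $\cA$ be the affine space of polynomials
$$t^n+\sum_{j\in J}g_j(z)\prod_i(z-z_i)^{c_i(j)-j}\;t^{n-j},\qquad g_j\in\C[z],\quad\deg g_j\le e_j .$$
By Lemma \ref{degrees}, $\dim\cA=\delta/2$. The treatment of nilpotent fields in the next proof follows an idea of Laumon \cite{La}.

\begin{propo}\label{hitchin}
Let $C$ be reduced. For all $x$ outside a subset of $\cM$ of measure zero, $\Phi\mapsto\det(t-\Phi/dz)$ is a dominant map $H^0(\cN)\to\cA$.
\end{propo}

\begin{proof}
We first check that the image lies in $\cA$. Near $z_i$ write $\Phi=B(u)\,du/u$, with $u=z-z_i$, and let $\det(t-B(u))=\sum_j a_j(u)t^{n-j}$. For $\theta\ne0$ and $l\ge1$, the order in $s$ of $\det(\theta s-B(s^l))$ is at least the dimension of the cokernel of this matrix modulo $s^l$. That dimension is $\dim\ker B(0)^l\ge\sum_a\min(l,\lambda_a^i)$. As $\theta$ is arbitrary,
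$$l\cdot\mathrm{ord}\,a_j+n-j\ge\sum_a\min(l,\lambda_a^i).$$
Take $c=c_i(j)$ and $l=\lambda^i_c$. We get
$$l\cdot\mathrm{ord}\,a_j\ge lc+j-(\lambda^i_1+\dots+\lambda_c^i)>l(c-1),$$
so $\mathrm{ord}\,a_j\ge c_i(j)$. The bound on $\deg g_j$ expresses regularity at infinity.

Let $\Delta\subset\cM$ be a small polydisc. The data $(E,\nabla,F_i)$ vary holomorphically over $\Delta$. Let $\kappa:T_x\Delta\to H^1(\cP)$ be the Kodaira--Spencer map of the bundles with their flags. A vector in $\ker\kappa$ gives a first order variation of $\nabla$ on the fixed $(E,F_i)$, that is, an element of $H^0(\cN)/\nabla H^0(\cP)$. If this element is zero, then the monodromy does not vary, so the vector is zero. By Riemann--Roch,
$$\dim H^0(\cN)=\dim H^0(\cP)-1+\delta/2.$$
The kernel of $\nabla$ on $H^0(\cP)$ consists of the scalars. Hence $\dim\ker\kappa\le\delta/2$, and $\rank\kappa\ge\delta/2$.

Next consider the pairs formed by a point of $\Delta$ and a complete flag of subbundles of the corresponding $E$. Fix the degrees of the subbundles and their positions relative to the $F_i$. The pairs with these invariants form an analytic space over $\Delta$, which we partition into countably many manifolds. There are countably many choices of the invariants. So, by Sard's theorem, almost every $x$ is a regular value of all the projections to $\Delta$.

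For such an $x$, every complete flag of subbundles extends to a neighbourhood of $x$, keeping its position relative to the $F_i$. Hence every class in the image of $\kappa$ is represented by a cocycle which preserves that flag. A nilpotent $\Phi\in H^0(\cN)$ strictly lowers some complete flag of subbundles, so its trace pairing with such a cocycle is zero.

Thus the nilpotent elements of $H^0(\cN)$ lie in the annihilator of the image of $\kappa$, which has codimension at least $\delta/2$. They form the fibre of our map over $t^n$. The image therefore has dimension at least $\delta/2=\dim\cA$.
\end{proof}

We are going to study the connections $\nabla+\hbar^{-1}\Phi$. Let $K\subset\C$ be a countable algebraically closed field containing the $z_i$, and let $\hbar\in\C$ be transcendental over $K$. Fix an extension of the $\hbar$-adic valuation of $K(\hbar)$ to its algebraic closure in $\C$. We denote by $F$ a finite extension of $K(\hbar)$, enlarged when necessary, and by $\varpi$ a uniformizer of $F$. Let $\cO\subset F(z)$ be the ring of the Gauss valuation. It is a discrete valuation ring with residue field $K(z)$.

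Horizontal sections of differential modules over $F(z)$ are compatible with extension of the constants to $\C$. After enlarging $F$, so are composition factors.

Call a differential module $(N,\partial)$ over $\C(z)$ \emph{moderate} if it has a form over some $F(z)$ containing an $\cO$-lattice $\Lambda$ stable under $D=\hbar\partial$. For $a\in\cO$ we have $[D,a]=\hbar a'\in\varpi\cO$. So $D$ acts $K(z)$-linearly on $\Lambda/\varpi\Lambda$. We call its characteristic polynomial $P_N\in K(z)[t]$ the \emph{symbol} of $N$.

\begin{lemma}\label{symbol}
Let $N$ be moderate.
\begin{itemize}
\item[{\rm(i)}] The symbol does not depend on the choices made. The composition factors of $N$ are moderate, and $P_N$ is the product of their symbols.
\item[{\rm(ii)}] The twist of $N$ by $\prod(z-z_i)^{a_i}$, with $a_i\in K$, is moderate with symbol $P_N$.
\item[{\rm(iii)}] Let $N$ be irreducible and regular singular, and let $N'$ be its middle convolution with exponent $\mu\in K\setminus\Z$. Assume that both have rank at least $2$. Then $N'$ is moderate, and $P_{N'}=t^aP_N$ for some $a\in\Z$.
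\end{itemize}
\end{lemma}

\begin{proof}
(i) Two forms of $N$ become isomorphic after enlarging $F$. To compare two stable lattices, it suffices as usual to treat the case $\varpi\Lambda\subset\Lambda'\subset\Lambda$. Both reductions then have a filtration with factors $\Lambda/\Lambda'$ and $\Lambda'/\varpi\Lambda$. For the second claim, intersect $\Lambda$ with a composition series.

(ii) The twist changes $D$ by $\hbar\sum a_i/(z-z_i)\in\varpi\cO$.

(iii) We use the classical Euler transform of differential operators (see \cite{Os}). Write $w$ for the variable of $N$. Let $A$ be the span of a basis of its form over $F[w,1/g]$, where the polynomial $g$ vanishes at the $z_i$ and at the poles of the connection matrix. Let $H$ be the cokernel of $\partial_w$ on
$$(F(z)\otimes_FA)[(z-w)^{-1}]\,(z-w)^\mu .$$
It is a differential module for $\partial_z$. By the comparison and regularity theorems of \cite{De}, it corresponds to the cohomology of the twisted local system on the complement of $z$ and of the zeros of $g$. This cohomology contains the parabolic cohomology. So $N'$ is a composition factor of $H$.

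For $v\in A$ let $I(v)$ be the class of $v\,(z-w)^\mu$. Since $\mu\notin\Z$, these classes and their derivatives span $H$. Integration by parts gives
\begin{equation}\label{euler}
I(Dv)=D\,I(v),\qquad I(wDv)=\bigl(zD-\hbar(\mu+1)\bigr)I(v).
\end{equation}

Let $v\ne0$, and let $n$ be the rank of $N$. As $N$ is irreducible and moderate, $\sum_j\cO D^jv$ is a stable lattice. Its reduction is cyclic under $D$, so $v,\dots,D^{n-1}v$ is a basis of the lattice by Nakayama's lemma. Clearing denominators, we obtain an operator $L=\sum_{j\le n}a_j(w)D^j$ with $Lv=0$. Here the $a_j$ are polynomials with integral coefficients, and their reductions satisfy $\bar a_n\ne0$ and $\sum\bar a_jt^j=\bar a_nP_N$.

We have $D^bw^b=(wD+\hbar)\cdots(wD+b\hbar)$. So, for large $r$, the operator $D^rL$ is a polynomial in $D$ and $wD$ with integral coefficients. Replace $wD$ in it by $zD-\hbar(\mu+1)$. By \eqref{euler}, the resulting operator $L'$ kills $I(v)$. It has order $n+r$, leading coefficient $a_n(z)$, and reduction $\bar a_nt^rP_N$. Hence the cyclic module defined by $L'$ is moderate, with symbol $t^rP_N$.

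Now $H$ is a sum of quotients of such modules. By (i), $N'$ is moderate and $P_{N'}$ divides $t^rP_N$ for some $r$. Since $N$ is in turn a middle convolution of $N'$, the reverse divisibility also holds up to a power of $t$.
\end{proof}

For $x\in R$, let $N_x$ be the regular singular differential module over $\C(z)$ with monodromy $x$. The torus in the next lemma is the analogue, for the parameter $\hbar$, of the exponential torus of Ramis at an irregular singular point. The proof uses Sibuya's formal block diagonalization (see \cite{Wa}).

\begin{lemma}\label{exp}
Suppose that $N_x$ is moderate, and let $y_1,\dots,y_n\in\overline{K(z)}$ be the roots of its symbol. Let $T$ be the torus of the matrices $\diag(s_1,\dots,s_n)$ such that $\prod s_a^{n_a}=1$ whenever $\sum n_ay_a=0$ with $n_a\in\Z$. Then $G_x$ contains a conjugate of $T$.
\end{lemma}

\begin{proof}
Embed $F(z)$ in $\mathcal L=\overline{K(z)}((\varpi))$, with $d/dz$ acting on the coefficients. In a basis of the lattice, $D=\hbar\,d/dz+B$ with $B$ integral. After a change of basis over $\overline{K(z)}$, the reduction $\bar B$ is block diagonal, with one block for each distinct eigenvalue. A change of basis $1+\varpi^ru$ alters $B$ by $\varpi^r[\bar B,u]$ modulo $\varpi^{r+1}$. The map $[\bar B,\cdot\,]$ is invertible on the off-diagonal blocks. So, by successive approximation, we may assume that $B$ is block diagonal over $\mathcal L$.

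Let $T$ act by scalars on the blocks. Each mixed tensor power of the module is a direct sum of $D$-stable weight spaces of $T$. On the space of weight $\prod s_a^{n_a}$, the reduction of $D$ has the single eigenvalue $\sum n_ay_a$. If this is non-zero, then $D$ is injective there, as one sees from the lowest term in $\varpi$. Hence $T$ fixes every horizontal tensor.

Let $\mathcal G$ be the algebraic group over $F(z)$ which fixes all horizontal tensors of the form of $N_x$. We have shown that $\mathcal G$ contains a conjugate of $T$ over $\mathcal L$, and hence over $\overline{F(z)}$. The reductive group $G_x$ is the stabilizer of its invariant tensors. Since the singularities are regular, these correspond to the horizontal tensors of $N_x$. So a fundamental matrix conjugates $\mathcal G$ to $G_x$. Thus $G_x$ contains a conjugate of $T$ over an extension field of $\C$, and therefore over $\C$ by the Nullstellensatz.
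\end{proof}

We now return to an arbitrary $C$ satisfying \eqref{hyp}.

\begin{propo}\label{torus}
Each component of $R$ contains a generic solution $x$ such that:
\begin{itemize}
\item[{\rm(i)}] $\Lie G_x$ contains a conjugate of $\mathfrak t_1$ or $\mathfrak t_2$, and a conjugate of $\mathfrak t_1$ if $\delta\ge4$ and $n<12$;
\item[{\rm(ii)}] if $\delta=2$, then $N_x$ is moderate for suitable $K$ and $\hbar$, with symbol $t^{n-\ell}(t^\ell-f)$, where $f\ne0$ and $\ell\in\{2,3,4,6\}$.
\end{itemize}
\end{propo}

\begin{proof}
Apply Katz's reduction, and let $C'$ be the resulting reduced tuple, of degree $n'\le n$. We use $J$, $\ell$ and $\cA$ for $C'$. Choose a solution $x'$ for $C'$ which satisfies Proposition \ref{hitchin} and corresponds to a generic solution in the given component of $R$.

Fix $z_0\in\C$ different from the $z_i$. By dominance, we can choose $\Phi\in H^0(\cN)$ so that $P=\det(t-\Phi/dz)$ specializes at $z_0$ to
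$$Q=t^{n'}+\sum_{j\in J}b_jt^{n'-j},$$
with the $b_j$ algebraically independent over $\Q$. Take $K$ containing $z_0$, the exponents used in the reduction, and the coefficients of the matrices of $\nabla$ and $\Phi$ in a rational frame of $E$.

For small $s$, the monodromy of $\nabla+s\Phi$ is an irreducible solution for $C'$, depending holomorphically on $s$. The corresponding solution for $C$ stays in the given component. It is generic for $s=0$, and hence for all small $s$ outside a countable set. Choose such an $s$ transcendental over $K$, put $\hbar=1/s$, and call this solution $x$.

The module $\nabla+\hbar^{-1}\Phi$ is moderate with symbol $P$. By Lemma \ref{symbol}, $N_x$ is moderate with symbol $t^{n-n'}P$. Now (ii) follows from Lemma \ref{degrees}.

Let $u_1,\dots,u_{n'}\in\C$ be the roots of $Q$. They are the values of the roots of $P$ at a place above $z_0$, so they satisfy every integral linear relation satisfied by the latter. By Lemma \ref{exp}, a fixed conjugate of $\Lie G_x$ contains
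$$\diag(\varphi(u_1),\dots,\varphi(u_{n'}),0,\dots,0)$$
for every $\Q$-linear map $\varphi:\C\to\Q$.

The $u_a$ fall into $n'/\ell$ orbits under multiplication by a primitive $\ell$-th root of unity $\omega$. By a theorem of Esterov and Lang \cite{EL}, the general polynomial of degree $n'$ with a prescribed set of exponents, containing $0$ and with greatest common divisor $\ell$, has Galois group $(\Z/\ell)\wr\mathrm{Sym}(n'/\ell)$. So this is the Galois group of $Q$ over $\overline\Q(b_j:j\in J)$.

If $\ell=1$, apply the transposition of $u_1$ and $u_2$ to a rational linear relation among the roots. We see that $u_1$ and $u_2$ have the same coefficient in it. So some $\varphi$ takes the values $1,-1,0,\dots,0$.

If $\ell>1$, apply the automorphism which multiplies one orbit by $\omega$ and fixes the others. We see that representatives of the orbits are linearly independent over $\Q(\omega)$. So $\varphi$ may be prescribed freely on $\Q(\omega)u_1$ and taken to be zero on the other orbits. For $\ell=2,3,4,6$, its values on $u_1,\omega u_1,\dots$ can be taken to be, respectively,
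$$(1,-1),\quad(1,-1,0),\quad(1,0,-1,0),\quad(a,a+b,b,-a,-a-b,-b),$$
with $a,b\in\Q$ arbitrary. Together with Lemma \ref{degrees}(ii), this proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{generic}(i), it suffices to consider $x$ as in Proposition \ref{torus}. Both $\mathfrak t_1$ and $\mathfrak t_2$ have a weight of multiplicity one. So, by Clifford's theorem, $V$ is a sum of pairwise non-isomorphic irreducible $G_x^\circ$-modules, which $\pi$ permutes transitively. The Zariski closure of the image of any subgroup of finite index in $\pi$ contains $G_x^\circ$. As $\delta\ge4$, Lemma \ref{imprim} shows that there is only one summand.

Hence $S_x$ is irreducible and semisimple, and $\Lie S_x$ is the trace zero part of $\Lie G_x$. The groups in \eqref{list} have degree less than $12$. By Proposition \ref{torus}(i) and Theorem \ref{KG}, $S_x$ is conjugate to $\SL_n$, $\Sp_n$ or $\SO_n$. We conclude by Lemma \ref{forms}.
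\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Take $x$ as in Proposition \ref{torus}. If $G_x^\circ$ is irreducible, then Theorem \ref{KG} and Lemma \ref{forms} give the stated alternatives. It remains to prove the criterion for reducibility.

Suppose that $G_x^\circ$ is reducible. As in the previous proof, $V$ is a sum of $b\ge2$ pairwise non-isomorphic irreducible $G_x^\circ$-modules. The stabilizer of one of them defines a cover of $\PP^1$ of degree $b$, unramified outside the $z_i$ and hence defined over $K$. Let $L$ be its function field over $K$. We claim that $L/K(z)$ is cyclic.

The projections onto the summands span a $\pi$-stable subalgebra $\C^b$ of $\End V$. So $L$ acts on $N_x$, with $\partial(av)=a'v+a\,\partial v$ for $a\in L$. Such actions are the points of an algebraic variety over $F$, namely the horizontal maps which are algebra homomorphisms. So there is one on the form of $N_x$ over $F(z)$, after enlarging $F$.

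If $\Lambda$ is a stable lattice, then so is $L\Lambda$. Its reduction is a vector space over $L$, on which $D$ is $L$-linear. A root $y$ of $t^\ell-f$ is a simple eigenvalue of this operator. The action of $L$ on the eigenline embeds $L$ in the cyclic extension $K(z,y)$. This proves the claim, and shows that $b$ divides $\ell$.

Choose a prime $q\in\{2,3\}$ dividing $b$. Then $V$ is induced from a normal subgroup $\pi'$ of index $q$. It restricts to a sum $W_1\oplus\dots\oplus W_q$ of pairwise non-isomorphic irreducible $\pi'$-modules. Let $Y$ be the corresponding cover, of genus $g$. At its branch points we have $\zeta C_i=C_i$. By Lemma \ref{imprim}, all the $W_a$ have the same local Jordan forms on $Y$. So the other classes are divisible by $q$.

The same lemma gives $2=h_Y(\End W_1)\ge h_Y(\C)=2g$. If $g=0$, there are exactly two branch points, and (b) holds. If $g=1$, then \eqref{cover} shows that every $\gamma_y$ is scalar on $W_1$. Hence the classes away from the branch points are scalar, and all classes are divisible by $\dim W_1$. By indivisibility $n=q$, and (a) holds.

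Conversely, suppose that $C$ is of induced type, and let $x$ be any irreducible solution. In case (a), since $\delta=2$, there are four non-scalar classes if $q=2$, and three if $q=3$. The projective image of $\pi$ is a quotient of the Euclidean group of signature $(2,2,2,2)$ or $(3,3,3)$, which is virtually abelian. So $G_x^\circ$ is a torus.

In case (b), say $\zeta C_i=C_i$ for $i=1,2$. Pull $x$ back to the cyclic cover of degree $q$ branched at $z_1$ and $z_2$, which has genus $0$. For $i=1,2$ write $x_i\sim\bigoplus_a\zeta^ay_i$, where distinct eigenvalues of $y_i$ have distinct $q$-th powers. Then $x_i^q$ is a sum of $q$ copies of $y_i^q$, and the dimension of its centralizer is $q$ times that for $x_i$. For $i>2$, the matrix $x_i$ is a sum of $q$ copies of some $y_i$, and its class occurs at $q$ points of the cover.

The index of rigidity is therefore multiplied by $q$, so the pulled-back classes again have $\delta=2$. For $i=1,2$ we have $\det y_i^q=(-1)^{(q-1)n/q}\det x_i$. Hence $\prod_i(\det y_i)^q=\prod_i\det x_i=1$. By Remark \ref{kostov} the pull-back is reducible, and so is $G_x^\circ$.
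\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
The conditions are necessary by Lemma \ref{forms} and by the converse part of the previous proof, both of which apply to every irreducible solution. They are sufficient by Theorems \ref{main} and \ref{two}.
\end{proof}

\section{Unipotent generators for $\SL_n(\C)$}

In this Section the $C_i$ are non-trivial unipotent classes, except in the last two Remarks. Thus $r_i=\rank(x_i-1)$. We write $o_i$ for the number of Jordan blocks of odd size in $x_i$.

Following Kostov, call $C$ \emph{special} if, up to order, all blocks of $x_i$ have the same size $b_i$, where
$$(b_1,\dots,b_k)=(2,2,2,2),\ (3,3,3),\ (2,4,4)\text{ or }(2,3,6),\qquad n>b_k.$$
We call $C$ \emph{almost special} if it arises from a special tuple by replacing two blocks of $x_k$ with blocks of sizes $b_k+1$ and $b_k-1$.

For unipotent classes the character $\chi$ is trivial. So the root criterion coincides with the one for nilpotent matrices with sum zero, made explicit in \cite[Section 5]{CB}. It says that an irreducible solution exists exactly when $\sum r_i\ge2n$ and $C$ is neither special nor almost special.

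\begin{theorem}\label{unip}
Let $n\ge3$. There are elements $x_i\in C_i$ with product $1$ generating a Zariski-dense subgroup of $\SL_n$ if, and only if:
\begin{itemize}
\item[{\rm(i)}] $\sum r_i\ge2n$;
\item[{\rm(ii)}] $C$ is neither special nor almost special;
\item[{\rm(iii)}] $\sum(\dim C_i+o_i)\ge2n^2+(k-2)n$.
\end{itemize}
If {\rm(i)} and {\rm(ii)} hold but {\rm(iii)} fails, then every irreducible solution is symplectic, and a very general one generates a Zariski-dense subgroup of a conjugate of $\Sp_n$.
\end{theorem}

\begin{proof}
We may assume (i) and (ii), so that $R\ne\emptyset$ and $C$ is reduced. By \eqref{hom}, $n^2-\dim C_i\le n(n-r_i)$. Also $o_i\le n-r_i$. Therefore
\begin{equation}\label{bounds}
\sum(n^2-\dim C_i)\le(k-2)n^2,\qquad\sum o_i\le(k-2)n.
\end{equation}
In particular $\delta\ge2$. If $\delta=2$, then $C$ is indivisible by Remark \ref{kostov}, and $n=\ell\le6$ by Lemma \ref{degrees}. A unipotent tuple is not of induced type. So the conclusion of Theorem \ref{main} holds in all cases. Moreover $G_x$ is connected and contained in $\SL_n$, so $G_x=S_x$.

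If some $\nu_i$ differs from $1$, then two of them do, and neither \eqref{symp} nor \eqref{orth} can hold. So we take all $\nu_i=1$. The fixed spaces of $x_i$ in $S^2V$ and $\Lambda^2V$ have dimensions
$$\tfrac12(n^2-\dim C_i+o_i)\qquad\text{and}\qquad\tfrac12(n^2-\dim C_i-o_i).$$
By \eqref{bounds}, inequality \eqref{orth} fails. Inequality \eqref{symp} is the negation of (iii). The result now follows, using Lemma \ref{forms} for the last claim.
\end{proof}

\begin{rem}
Let $n=2m\ge4$. Take four classes with $m$ blocks of size $2$, and the class of transvections. Conditions (i) and (ii) hold, and $\delta=4m$. The two sides of (iii) are $8m^2+6m-4$ and $8m^2+6m$. So all irreducible solutions are symplectic.
\end{rem}

\begin{rem}
Let $n\ge3$, and consider $n+2$ reflections in $\GL_n$ with product $-1$. Changing the sign of one of them gives a solution in our sense. Irreducible examples arise by middle convolution, with $\mu=1/2$, from $n+2$ transvections in $\SL_2$ with product $-1$. Here $\delta=2n-2$. With all $\nu_i=1$, the left side of \eqref{orth} is
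$$(n+2)\Bigl(\frac{n(n-1)}2+1\Bigr)=n\cdot\frac{n(n+1)}2+2.$$
So the classes are of orthogonal type, and $S_x=\SO_n$ for very general $x$.
\end{rem}

\begin{rem}
For the non-rigid $(2,3,7)$-triples of degree $7$ in \cite{PT}, the eigenvalue multiplicities are $(4,3)$, $(3,2,2)$ and $(1^7)$. These classes are indivisible, have $\delta=2$, and are not of induced type. By \cite[Theorem 1.1]{PT}, every irreducible solution lies in $G_2$. So Theorem \ref{two} gives $G_x=G_2$ for very general $x$, and the list \eqref{list} cannot be omitted. By Theorem \ref{main}, nothing of this kind happens when $\delta>2$.
\end{rem}

\end{document}
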